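\documentclass[a4paper,12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}
\title{\textbf{Well-posedness and global attractors for beams whose degenerate nonlocal damping depends only on the displacement}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the clamped or hinged beam equation $u_{tt}+\Delta^2u-M(\|\nabla u\|^2)\Delta u+m(u,u_t)(-\Delta)^\theta u_t+f(u)=0$, whose damping coefficient $m\ge0$ may vanish along nontrivial motions. Finite-energy solutions exist for every continuous $m$ that is bounded on bounded sets. We prove that they are unique for the strong damping $-\|\Delta u\|^2\Delta u_t$, for which only regular solutions were known, and that uniqueness fails for another polynomial coefficient. For $m\simeq\|u\|_{H^r}^{2q}$ and subcritical $f$, a global attractor exists in the energy space if and only if $q(2-r)\le\theta$. For $-\|\Delta u\|^2\Delta u_t$, the exact uniform decay rate of the energy is $1/t$.
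\end{abstract}
\end{frontmatter}

\section{Introduction}

We consider the extensible beam or plate equation
\begin{equation}\label{1-1}
u_{tt}+\Delta^2u-M(\|\nabla u\|^2)\Delta u+m(u,u_t)(-\Delta)^\theta u_t+f(u)=0\quad\text{in }\Omega\times\mathbb R^+ .
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $m$ is a nonnegative functional on the energy space $\h$. We prescribe
\begin{equation}\label{1-2}
u(0)=u_0,\qquad u_t(0)=u_1,
\end{equation}
and either the clamped or the hinged boundary condition:
\begin{equation}\label{1-3}
u=\partial_{\mathbf n}u=0\qquad\text{or}\qquad u=\Delta u=0\qquad\text{on }\partial\Omega .
\end{equation}
We take $\theta\in\{0,1\}$ in the clamped case and $\theta\in[0,1]$ in the hinged case. The main case is the strong damping $\theta=1$.

Balakrishnan and Taylor \cite{BT} modelled the damping of flight structures by taking $\theta=1$ and
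\begin{equation}\label{1-4}
m=\gamma(\|\Delta u\|^2+\|u_t\|^2)^q .
\end{equation}
Jorge Silva, Narciso and Vicente \cite{JNV} constructed regular solutions of the clamped problem, proved their polynomial decay, and asked whether weak solutions exist and are unique. Yan and Zhong \cite{YZ} answered this for the hinged problem with $q\ge1$, and also obtained a strong attractor. Their uniqueness proof shows that a nonzero solution never reaches the origin, so that \eqref{1-4} stays positive. Cavalcanti, Domingos Cavalcanti, Jorge Silva and Narciso \cite{CDJN} dropped the kinetic energy and studied the clamped problem
\begin{equation}\label{1-5}
u_{tt}+\Delta^2u-M(\|\nabla u\|^2)\Delta u+\|\Delta u\|^2(-\Delta)^\theta u_t=0,\qquad\theta\in\{0,1\}.
\end{equation}
Now the damping vanishes on the whole subspace $\{u=0\}$, which a solution may cross at full speed. They proved that the energy tends to zero uniformly for data bounded in $H^4\times H^2$. For $\theta=1$ they obtained existence and uniqueness only for regular solutions. See also \cite{ZS} for related stability results. For the analogous wave equation with damping $\|\nabla u\|^2u_t$, the rate recorded in \cite[Section 5]{CDM} is $t^{-1/2}$, again for regular solutions.

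Attractors have been constructed for strictly positive coefficients \cite{JN,SY}, and for degenerate coefficients that contain the velocity \cite{GJLN,GJNV,LLN,SCN,TYXZ,YZ}. As far as we know, there is no finite-energy theory for \eqref{1-5} with $\theta=1$. Nor do we know an attractor theorem in the energy space for a degenerate nonlocal coefficient that depends on the displacement alone. We address both problems.

Our first result is that \emph{the damping $-\|\Delta u\|^2\Delta u_t$ gives a globally well-posed problem in the energy space}, under either boundary condition and with a source term $f$ (Theorems \ref{exist} and \ref{unique}). The same theorems cover \eqref{1-4} for all $q>0$, including the clamped problem for which the question of \cite{JNV} was posed. Existence holds for general continuous $m$. Uniqueness does not: it fails for $m=(1-\|(u,u_t)\|_\h^2)^2$ (Proposition \ref{nonunique}).

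The hard case of uniqueness is an impulsive start, $u_0=0$ and $u_1\in L^2$. The solution then obeys the smoothing bound $\|(u,u_t)\|^2_{H^3\times H^1}\le C/t$, and Gronwall's lemma only shows that the difference of two solutions grows at most like $t^{C}$. The damping is not monotone. We find, however, that its average over the free oscillations is monotone (Lemma \ref{average}). This lowers the exponent $C$ enough for an argument of Nagumo's type \cite{Nag}. In the clamped case $\Delta$ and $\Delta^2$ do not commute, and we show that the resulting boundary effect is small after integration in time.

Our second result is a sharp criterion for attractors. Let $m\simeq\|u\|_{H^r}^{2q}$ with $0\le r\le2$. Then \emph{a global attractor exists if and only if}
\begin{equation}\label{1-6}
q(2-r)\le\theta ,
\end{equation}
where for necessity we take $f$ subcritical (Theorem \ref{attractor}). If \eqref{1-6} fails, there is not even a bounded absorbing set. For example, $-\|\Delta u\|^{2q}\Delta u_t$ gives an attractor for all $q>0$, whereas $-\|\nabla u\|^{2q}\Delta u_t$ gives one exactly for $q\le1$. Liu, Meng and Zhang \cite{LMZ} observed a related loss of absorption for the local damping $|u|^au_t$.

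Finally, if \eqref{1-6} holds and the rest state is stable, the energy is $O(t^{-1/q})$ uniformly on bounded sets of $\h$ (Theorem \ref{decay}). For \eqref{1-5} with $M\ge0$ this gives the exact rate $1/t$.

Section 2 fixes the functional setting. Section 3 treats existence and the elementary cases of uniqueness, and Section 4 treats the impulsive start. Section 5 is devoted to the attractor and Section 6 to the decay rate.

\section{Preliminaries}

We write $(\cdot,\cdot)$ for the $L^2$ product and for duality pairings. Let $A=\Delta^2$ with one of the conditions \eqref{1-3}, and let $L=A^{1/2}$. Choose an orthonormal basis with $Le_j=\mu_je_j$, $0<\mu_1\le\mu_2\le\cdots$. We call the $\mu_j$ frequencies, and denote by $P_{<\lambda}$, $P_{\ge\lambda}$ the spectral projections of $L$. Put
\[
V_s=D(A^{s/4}),\qquad\|u\|_s=\|L^{s/2}u\|,\qquad\h_s=V_{2+s}\times V_s,\qquad\h=\h_0 .
\]
We abbreviate $\xi=(u,u_t)$, $W=(w,w_t)$, $\Phi=(\phi,\phi_t)$ and $\Psi=(\psi,\psi_t)$.

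Let $B=-\Delta$ with the Dirichlet condition, and let
\[K=L-B.\]
In the hinged case $K=0$. In both cases $\|Bu\|=\|u\|_2$ on $V_2$ and $V_1=H_0^1$. Also $V_s\hookrightarrow H^s$ for $0\le s\le4$, and $V_s=H^s$ for $0\le s<\frac12$; see \cite{LM}. By symmetry and interpolation,
\begin{equation}\label{2-1}
\|Bu\|_{s-2}\le\|u\|_s\quad(0\le s\le2),\qquad K\in\mathcal L(V_s,V_{s-2})\quad(0\le s\le\tfrac94).
\end{equation}
For the values of $\theta$ that we allow,
\begin{equation}\label{2-2}
\|B^{\theta/2}v\|\simeq\|v\|_\theta,\qquad\|B^\theta v\|\le\|v\|_{2\theta},\qquad\|B^\theta v\|_{-2}\le\|v\|_{2\theta-2}.
\end{equation}

\begin{lemma}\label{linear}
Let $I=[a,a']$, $0\le\varrho\in L^\infty(I)$ and $g\in L^1(I;L^2)+\sqrt\varrho\,L^2(I;V_{-\theta})$. For given $W(a)\in\h$, the equation
\begin{equation}\label{2-3}
w_{tt}+Aw+\varrho(t)B^\theta w_t=g
\end{equation}
has exactly one solution with $W\in C_w(I;\h)$ and $\sqrt\varrho\,w_t\in L^2(I;V_\theta)$. It belongs to $C(I;\h)$ and satisfies
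\begin{equation}\label{2-4}
\tfrac12\tfrac{d}{dt}\|W\|_\h^2+\varrho\|B^{\theta/2}w_t\|^2=(g,w_t).
\end{equation}
\end{lemma}
\begin{proof}
Galerkin's method gives a solution. For any solution, test \eqref{2-3} with $P_{<\lambda}w_t$ and let $\lambda\to\infty$. Since $P_{<\lambda}\to I$ strongly in $L^2$ and in $V_\theta$, dominated convergence gives \eqref{2-4}. This identity implies uniqueness and the continuity of $\|W\|_\h$, hence that of $W$.
\end{proof}

A \emph{free wave} is a finite-energy solution of $\phi_{tt}+A\phi=0$. It conserves each $\h_s$-norm. For a single damped mode, $y''+\mu\varrho y'+\mu^2y=0$ with $0\le\varrho\le1$, we write $\mu y=\sqrt e\sin\vartheta$ and $y'=\sqrt e\cos\vartheta$. Then
\begin{equation}\label{2-5}
e'=-2\mu\varrho\,e\cos^2\vartheta,\qquad\vartheta'=\mu(1+\varrho\sin\vartheta\cos\vartheta)\in[\tfrac\mu2,\tfrac{3\mu}2].
\end{equation}

With $G(u)=M(\|\nabla u\|^2)Bu+f(u)$, problem \eqref{1-1}--\eqref{1-3} becomes
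\begin{equation}\label{eq}
u_{tt}+Au+m(\xi)B^\theta u_t+G(u)=0,\qquad\xi(0)=\xi_0=(u_0,u_1).
\end{equation}

\section{Well-posedness of weak solutions}

The following assumption is in force from now on.

\begin{assumption}\label{ass}
(i) $m:\h\to[0,\infty)$ is continuous and bounded on bounded sets.

(ii) $M\in C^1([0,\infty))$, and $M(s)\ge0$ for large $s$.

(iii) $f\in C^1(\mathbb R)$, $f(0)=0$, $\liminf_{|s|\to\infty}f(s)/s>-\mu_1^2$, and $|f'(s)|\le C(1+|s|^p)$, where $p>0$ and $(n-4)p\le4$.
\end{assumption}

\begin{remark}\rm
Let $u,v$ lie in a bounded set of $V_2$. By Sobolev's embedding, multiplication by $(f(u)-f(v))/(u-v)$ is bounded from $V_2$ to $L^2$. By symmetry it is bounded from $L^2$ to $V_{-2}$, and by interpolation from $V_1$ to $V_{-1}$. Moreover $|\|\nabla u\|^2-\|\nabla v\|^2|\le C\|u-v\|$. Hence, on bounded sets of $V_2$,
\begin{equation}\label{3-1}
\|G(u)-G(v)\|_{s-2}\le C\|u-v\|_s,\qquad s=0,1,2 .
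\end{equation}
The map $G$ is the gradient of $\Pi(u)=\int_0^1(G(su),u)\,ds$, which is weakly sequentially continuous on $V_2$. There is $\beta<1$ such that
\begin{equation}\label{3-2}
\Pi(u)\ge-\tfrac\beta2\|u\|_2^2-C,\qquad(G(u),u)\ge-\beta\|u\|_2^2-C .
\end{equation}
Finally, with $G_0=M(0)B+f'(0)$,
\begin{equation}\label{3-3}
\|G(u)-G_0u\|=o(\|u\|_2)\quad\text{as }\|u\|_2\to0 .
\end{equation}
\end{remark}

We set
\[
E(\xi)=\tfrac12\|\xi\|_\h^2+\Pi(u),\qquad\D(s,t)=\int_s^tm(\xi)\|B^{\theta/2}u_t\|^2\,d\tau ,
\]
with the convention $0\cdot\infty=0$.

\begin{Def}
A weak solution on $[0,T]$ is a function $u$ with $\xi\in C_w([0,T];\h)$ and $\D(0,T)<\infty$ that satisfies \eqref{eq} in $V_{-2}$ for almost all $t$.
\end{Def}

\begin{thm}\label{exist}
(i) Every $\xi_0\in\h$ is the initial value of a global weak solution.

(ii) Every weak solution is continuous in $\h$ and satisfies
\begin{equation}\label{energy}
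E(\xi(t))+\D(s,t)=E(\xi(s)),\qquad0\le s\le t .
\end{equation}
In particular, $\|\xi(0)\|_\h\le R$ implies $\|\xi(t)\|_\h^2+\D(0,t)\le C_R$.

(iii) Let $\xi_k$ be weak solutions on $[0,T]$ with $\xi_k(0)\rightharpoonup\xi_0$ in $\h$. Then a subsequence converges in $C([0,T];\h_{-1})$ to some $\xi\in C([0,T];\h)$, and
\begin{equation}\label{3-5}
\limsup_k\max_{t\le T}\|\xi_k(t)-\xi(t)\|_\h\le\limsup_k\|\xi_k(0)-\xi_0\|_\h .
\end{equation}
If the right side is zero, then $\xi$ is a weak solution.
\end{thm}

\begin{proof}
Part (ii) follows from Lemma \ref{linear}, the chain rule $\frac d{dt}\Pi(u)=(G(u),u_t)$, and \eqref{3-2}.

For (iii) we use Ball's energy method \cite{Ball04}, with the coefficient treated as an independent unknown. The $\xi_k$ are bounded in $\h$ and uniformly Lipschitz in $\h_{-2}$. Along a subsequence, $\xi_k\to\xi$ in $C([0,T];\h_{-1})$ and $m(\xi_k)\to\varrho$ weakly$^*$ in $L^\infty(0,T)$. Since $(u_{k,t},\chi)\to(u_t,\chi)$ uniformly for each $\chi\in L^2$, the limit solves \eqref{2-3} with $g=-G(u)$.

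Let $t_k\to t$. Expanding in eigenfunctions of $B$ and truncating the sum, we get
\[
\int_0^t\varrho\|B^{\theta/2}u_t\|^2\le\liminf_k\int_0^{t_k}m(\xi_k)\|B^{\theta/2}u_{k,t}\|^2<\infty .
\]
By Lemma \ref{linear}, $\xi$ is continuous and satisfies \eqref{energy} with $\varrho$ in place of $m(\xi)$. Subtracting the two energy equalities gives
\[
\limsup_k\big[E(\xi_k(t_k))-E(\xi(t))\big]\le\limsup_k\big[E(\xi_k(0))-E(\xi_0)\big].
\]
Since $\xi_k(t_k)\rightharpoonup\xi(t)$, the left bracket is $\frac12\|\xi_k(t_k)-\xi(t)\|_\h^2+o(1)$. The right bracket has the same form at time $0$. This proves \eqref{3-5}. If the convergence is strong, then $\varrho=m(\xi)$.

The Galerkin approximations with data $P_{<k}\xi_0$ exist by Peano's theorem and satisfy \eqref{energy}. The argument for (iii) applies to them and gives (i).
\end{proof}

\begin{thm}\label{unique}
The weak solution is unique for every $\xi_0\in\h$ in each of the following cases:

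(a) $\theta=1$ and $m=\gamma\|\Delta u\|^2$ with $\gamma>0$;

(b) $m$ is positive and locally Lipschitz on $\h\setminus\{0\}$, as is \eqref{1-4} for every $q>0$;

(c) $m=\sigma(\|\nabla u\|^2)$ with $\sigma\ge0$ locally Lipschitz;

(d) $\theta=0$ and $m$ is locally Lipschitz.
\end{thm}

\begin{proof}
It suffices to show that two solutions $u^1,u^2$ with the same data agree for a short time. If $\xi_0=0$, both vanish, because $\frac d{dt}\|\xi\|^2_\h\le C\|\xi\|^2_\h$. In general, put $w=u^1-u^2$ and $m_i=m(\xi^i)$. Then
\begin{equation}\label{3-6}
w_{tt}+Aw+m_1B^\theta w_t=-(m_1-m_2)B^\theta u^2_t-G(u^1)+G(u^2).
\end{equation}

Suppose that $m$ is Lipschitz near $\xi_0$, and that $m(\xi_0)>0$ or $\theta=0$. For small times $u^2_t\in L^2(V_\theta)$, and \eqref{2-4} gives
\[
\tfrac d{dt}\|W\|_\h^2\le C(1+\|u_t^2\|_\theta^2)\|W\|_\h^2 .
\]
This proves (b) and (d). It also proves (a) except when $u_0=0\ne u_1$, a case treated in Section 4.

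In case (c), $m_1$ is Lipschitz in time, since $\frac d{dt}\|\nabla u\|^2=2(Bu,u_t)$. Also $|m_1-m_2|\le C\|w\|$. We use Ladyzhenskaya's device of integrating in time. With $z=\int_0^tw$, equation \eqref{3-6} becomes
\[
w_t+Az+m_1B^\theta w=H,\qquad H(0)=0,\qquad\|H'\|_{-2}\le C\|w\| .
\]
Testing with $w=z_t$ yields $\frac12(\|w\|^2+\|z\|_2^2)\le(H,z)-\int_0^t(H',z)$. Gronwall's lemma gives $w=0$.
\end{proof}

In these cases \eqref{eq} defines a semigroup $S(t)$ on $\h$. By Theorem \ref{exist}, the map $(t,\xi_0)\mapsto S(t)\xi_0$ is continuous. Smoothness of $m$ alone would not be enough for this.

\begin{prop}\label{nonunique}
Consider the hinged problem with $\theta=1$, $M=f=0$ and $m=(1-\|\xi\|_\h^2)^2$. Some $\xi_0\in\h$ is the initial value of two different weak solutions.
\end{prop}
\begin{proof}
Choose $\xi_0$ with $\|\xi_0\|_\h=1$ and $\|P_{\ge\lambda}\xi_0\|_\h^2\ge c\lambda^{-1/4}$ for all $\lambda\ge1$. The free wave with these data is a weak solution of constant norm.

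Let $\xi_k$, $k\ge2$, be a solution with data $(1-1/k)\xi_0$, and put $\tau(t)=\int_0^tm(\xi_k)$. The function $m(\xi_k(t))$ is nondecreasing, with values in $(0,1]$. Apply \eqref{2-5} on consecutive intervals of length $1/\mu_j$. It shows that by time $t$ the energy of the $j$th mode is multiplied by at most $\exp(-c(\mu_j\tau(t)-2))$. Thus all modes with $\mu_j\ge C/\tau$ have lost half of their energy, and for $t\le1$,
\[
1-\|\xi_k\|_\h^2\ge c\tau^{1/4},\qquad\tau'\ge c\tau^{1/2}.
\]
Since $\tau>0$ for $t>0$, we get $\tau\ge ct^2$, uniformly in $k$. By Theorem \ref{exist}(iii), a subsequence converges to a solution with data $\xi_0$ and $\|\xi(t)\|_\h<1$ for $t>0$.
\end{proof}

\section{Uniqueness for zero initial displacement}

We now complete the proof of Theorem \ref{unique}(a). In this section $\theta=1$. After multiplying $u$ by $\sqrt\gamma$, we may assume that $m=\|u\|_2^2$.

We need two facts about the linear equation \eqref{2-3} on $I=[a,a']$. First, let $W(a)\in\h_1$ and let $\phi$ be the free wave with the same data. Applying \eqref{2-4} to $w-\phi$ gives
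\begin{equation}\label{4-1}
\max_I\|W-\Phi\|_\h\le\Big(\int_I\varrho\Big)^{1/2}\|W(a)\|_{\h_1}+\int_I\|g\| .
\end{equation}
The second fact is known.

\begin{lemma}\label{maxreg}
Let $\varrho$ be continuous and positive on $I$, and let $g\in L^2(I;L^2)$. If $W(a)\in\h_1$, then $W\in H^1(I;\h)\cap L^2(I;\h_2)\subset C(I;\h_1)$. If $W(a)\in\h$, the same holds on compact subintervals of $(a,a']$.
\end{lemma}

Indeed, $cL\le B\le L$. So for constant $\varrho>0$ the equation generates an analytic semigroup on $\h$ \cite{CT}, whose generator has domain $\h_2$. Such a semigroup has maximal $L^2$-regularity \cite{dS}, and this persists for coefficients that are continuous in time \cite{PS}. The last assertion follows by a cutoff in time.

Write $\langle\cdot\rangle_J$ for the mean over an interval $J$. For a nonzero function $y=c_1\cos\mu t+c_2\sin\mu t$, an elementary computation gives
\[
\big|\{t\in J:|y|\le\eps\max_J|y|\}\big|\le C\eps|J|,
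\]
where $C$ is absolute. Hence $\max_Jy^2\le\kappa\langle y^2\rangle_J$ with an absolute constant $\kappa\ge1$.

We call a continuous positive function $\varrho$ on $I$ \emph{regular} if
\[
\max_J\varrho\le4\kappa\langle\varrho\rangle_J\quad\text{for every subinterval }J\subset I .
\]
Sums of regular functions are regular. A regular function is at least $(8\kappa)^{-1}\max_J\varrho$ on a subset of $J$ of measure at least $(8\kappa)^{-1}|J|$. Arguing mode by mode, we obtain for every free wave
\begin{gather}
\int_J\varrho\|\phi_t\|^2\ge c\max_J\varrho\int_J\|\phi_t\|^2,\label{4-2}\\
\min\big\{\langle\|\phi_t\|^2\rangle_J,\ \langle\|L\phi\|^2\rangle_J\big\}\ge c\|P_{\ge1/|J|}\Phi\|_\h^2 .\label{4-3}
\end{gather}

Let $U(t,s)$ be the evolution operator of $w_{tt}+Aw+\varrho Bw_t=0$. Let $\tilde U(t,s)$ be that of the diagonal equation $w_{tt}+Aw+\varrho Lw_t=0$. The operator $\tilde U$ does not increase the energy of any mode. Suppose that $\varrho\le1$ is regular on $I$ and $\mu|I|\ge1$. In \eqref{2-5} the set $\{|\cos\vartheta|\le\eps\}$ has measure at most $C\eps|I|$. Therefore
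\begin{equation}\label{4-4}
\tilde U(a',a)\text{ multiplies the energy at frequency }\mu\text{ by at most }\exp\Big(-c\mu\int_I\varrho\Big).
\end{equation}

The next three lemmas compare $U$ with $\tilde U$. In the hinged case the two coincide. We use the Rellich multiplier, as in \cite{Lions}, and the usual passage from quasimode estimates to estimates integrated in time, as in \cite{BZ}.

\begin{lemma}\label{quasi}
Let $\sigma\ge1$ and $0\le d\le\sigma/2$. If all frequencies of $v$ lie in $[\sigma-d,\sigma+d]$, then
\[
\|Kv\|\le C\sigma\eta^{1/4}\|v\|,\qquad\eta=d/\sigma+\sigma^{-1/2}.
\]
\end{lemma}
\begin{proof}
Only the clamped case needs proof. We may take $v$ real and $\|v\|=1$. Then $\|v\|_{H^k}\le C\sigma^{k/2}$ for $k\le4$, and $h=(\Delta^2-\sigma^2)v$ satisfies $\|h\|\le3d\sigma$.

Let $X$ be a smooth vector field equal to $\mathbf n$ on $\partial\Omega$. On the boundary, $\nabla v=0$ and $\partial_{\mathbf n}(X\cdot\nabla v)=\Delta v$. Green's formula gives
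\[
(h,X\cdot\nabla v)=-\tfrac12\|\Delta v\|_{L^2(\partial\Omega)}^2+O(\sigma^2),
\]
so $\|\Delta v\|^2_{L^2(\partial\Omega)}\le C\sigma^{5/2}\eta$.

The function $z=(-\Delta-\sigma)v$ solves $(-\Delta+\sigma)z=h$, and $z=-\Delta v$ on $\partial\Omega$. The trace inequality gives $\|\partial_{\mathbf n}z\|_{L^2(\partial\Omega)}\le C\|z\|_{H^1}^{1/2}\|z\|_{H^2}^{1/2}\le C\sigma^{7/4}$. Hence
\[
\sigma\|z\|^2\le(h,z)+\int_{\partial\Omega}z\,\partial_{\mathbf n}z\le C\sigma^3\eta^{1/2}.
\]
It remains to note that $Kv=(L-\sigma)v-z$.
\end{proof}

\begin{lemma}\label{comm}
Let $s\in\{1,2\}$ and $\delta>0$. There are $\Lambda$ and $C_\delta$ with the following property. If $|I|\le1$, $\varrho$ is regular on $I$, and $w_{tt}+Aw=h$, then
\[
\int_I\varrho\|Kw_t\|_{s-2}^2\le\delta\int_I\varrho\|w_t\|_s^2+C_\delta\int_I\varrho\|P_{<2\Lambda/|I|}w_t\|_s^2+C_\delta\max_I\varrho^2\int_I\frac{\|h\|_{s-2}^2}\varrho .
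\]
\end{lemma}
\begin{proof}
For dyadic $\mu$, let $v^\mu$ be the part of $v$ with frequencies in $[\mu,2\mu)$. Using \eqref{2-1} at the levels $s\pm\frac14$, we get
\[
\|(Kv^\mu)^{\mu'}\|_{s-2}\le C\min(\mu/\mu',\mu'/\mu)^{1/8}\|v^\mu\|_s .
\]
By Schur's test, the pairs $\mu,\mu'$ with a large ratio contribute little. Thus
\begin{equation}\label{4-5}
\|Kv\|_{s-2}^2\le\tfrac\delta2\|v\|_s^2+C'_\delta\sum_\mu\mu^{s-2}\|Kv^\mu\|^2 .
\end{equation}

Let $\Lambda\ge4$ and $\mu\ge\Lambda/|I|$. Divide $I$ into intervals $J$ with $\Lambda\le\mu|J|\le2\Lambda$. On one of them, say $J=[0,|J|]$, let $\phi$ be the free wave with the same initial data as $w^\mu$. Write $\phi_t=\Re e^{itL}\zeta$ with $\|\zeta\|=\|\Phi\|_\h$. Take a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Plancherel's theorem and Lemma \ref{quasi}, with $d=1/|J|$, give
\[
\int_J\|K\phi_t\|^2\le\frac{|J|^2}{2\pi}\int_{\mathbb R}\big\|K\hat\chi(|J|(\sigma-L))\zeta\big\|^2d\sigma\le C\Lambda^{-1/4}\mu^2|J|\,\|\Phi\|_\h^2 .
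\]
By \eqref{4-2} and \eqref{4-3}, it follows that $\int_J\varrho\|K\phi_t\|^2\le C\Lambda^{-1/4}\mu^2\int_J\varrho\|\phi_t\|^2$.

By Duhamel's formula, $\|w_t^\mu-\phi_t\|^2\le\int_J\varrho\cdot\int_J\|h^\mu\|^2/\varrho$ on $J$. Therefore
\[
\int_J\varrho\|Kw_t^\mu\|^2\le C\Lambda^{-1/4}\mu^2\int_J\varrho\|w_t^\mu\|^2+C\Lambda^2\max_I\varrho^2\int_J\frac{\|h^\mu\|^2}\varrho .
\]
Sum over $J$ and insert the result into \eqref{4-5}, with $\Lambda$ large depending on $\delta$. The blocks $\mu<\Lambda/|I|$ give the second term of the assertion.
\end{proof}

\begin{lemma}\label{compare}
For every $\delta>0$ there is $\eta>0$ such that the following holds. Let $|I|\le1$, and let $\varrho\le\eta$ be regular on $I=[a,a']$. If $W(a)\in\h_1$ and $g\in L^2(I;L^2)$, the solution of \eqref{2-3} satisfies
\begin{equation}\label{4-6}
\max_{t\in I}\|W(t)-\tilde U(t,a)W(a)\|_{\h_1}^2\le\delta^2\|W(a)\|_{\h_1}^2+C\int_I\frac{\|g\|^2}\varrho .
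\end{equation}
Moreover, $\|U(t,s)-\tilde U(t,s)\|_{\mathcal L(\h_{-1})}\le\delta$ for $a\le s\le t\le a'$.
\end{lemma}
\begin{proof}
Write the equation as $w_{tt}+Aw+\varrho Lw_t=\varrho k$, where $k=Kw_t+g/\varrho$. Put
\[
Y=\|W(a)\|_{\h_1}^2,\qquad\Gamma=\int_I\frac{\|g\|^2}\varrho,\qquad Z=\int_I\varrho\|k\|^2 .
\]
By Lemma \ref{maxreg}, $Z<\infty$. The energy estimate in $\h_1$ for the diagonal equation shows that the left side of \eqref{4-6} is at most $Z$. It also shows that $\max_I\|W\|_{\h_1}^2$ and $\int_I\varrho\|w_t\|_2^2$ are at most $Y+Z$.

Apply Lemma \ref{comm} with $s=2$, $h=g-\varrho Bw_t$ and a parameter $\delta'$. For its low-frequency term we use $\|P_{<2\Lambda/|I|}w_t\|_2^2\le2\Lambda|I|^{-1}\|w_t\|_1^2$. For $\eta\le1$ we obtain
\[
Z\le2(\delta'+C_{\delta'}\eta)(Y+Z+\Gamma)+2\Gamma .
\]
Choosing first $\delta'$ and then $\eta$ small gives \eqref{4-6}.

Up to conjugation by $(w,w_t)\mapsto(w,-w_t)$, the $\h$-adjoints of $U$ and $\tilde U$ are the evolution operators for the time-reversed coefficient. That coefficient is again regular. So the last assertion is dual to \eqref{4-6} with $g=0$.
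\end{proof}

Now let $u$ be a weak solution of \eqref{eq} with $u_0=0\neq u_1$. Put $m(t)=\|u(t)\|_2^2$ and $Y(t)=\|\xi(t)\|_{\h_1}^2$. As $t\to0$, we have $m(t)\to0$ and $u(t)/t\to u_1$ in $L^2$. Hence $m>0$ on some interval $(0,t_0]$, and $Y$ is continuous there by Lemma \ref{maxreg}. By \eqref{3-1}, $\|G(u)\|^2\le Cm$. Since $\xi([0,t_0])$ is compact in $\h$, for each fixed $\Lambda$ we have
\begin{equation}\label{4-7}
\lim_{\ell\to0}\ \max_{t\le t_0}\ \ell\,\|P_{<\Lambda/\ell}\xi(t)\|_{\h_1}^2=0 .
\end{equation}

\begin{lemma}\label{smooth}
There are $C_1,\eps_0>0$ such that, for all small $t>0$, $Y(t)\le C_1/t$ and $m$ is regular on $[t,(1+\eps_0)t]$.
\end{lemma}
\begin{proof}
In this proof, $o(1)$ denotes quantities that tend to zero uniformly as $t_0\to0$.

\textbf{Step 1.} Let $J=[a,a']\subset(0,t_0]$ with $|J|Y(a)\le2c_1$, and let $\phi$ be the free wave with data $\xi(a)$. By \eqref{4-1},
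\[
\max_J\|L(u-\phi)\|\le\eta\max_J\sqrt m,\qquad\eta=\sqrt{2c_1}+o(1).
\]
Since $\max_J\|L\phi\|^2\le\kappa\langle\|L\phi\|^2\rangle_J$, we get
\[
\max_J\sqrt m\le(\kappa\langle m\rangle_J)^{1/2}+\eta(1+\sqrt\kappa)\max_J\sqrt m .
\]
Fix $c_1$, and take $t_0$ small, so that $\eta(1+\sqrt\kappa)\le\frac12$. Then $m$ is regular on every $I\subset(0,t_0]$ with $|I|\max_IY\le2c_1$. By \eqref{4-3}, on such an interval $I=[a,a']$ we also have
\begin{equation}\label{4-8}
\langle m\rangle_I\ge c\|P_{\ge1/|I|}\xi(a)\|_\h^2 .
\end{equation}

\textbf{Step 2.} We claim that there is $c_2\in(0,\frac12]$ such that, if $t_0$ is small and $I=[t,t+\ell]\subset(0,t_0]$,
\begin{equation}\label{4-9}
\ell Y(t)\le c_1\quad\Longrightarrow\quad\ell\max_IY\le2c_1\ \text{ and }\ \ell Y(t+\ell)\le(1-c_2)c_1 .
\end{equation}
On the largest interval $[t,t']\subset I$ on which $\ell Y\le2c_1$, the function $m$ is regular. There \eqref{4-6} gives
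\begin{equation}\label{4-10}
\sqrt\ell\,\|\xi(s)-\tilde U(s,t)\xi(t)\|_{\h_1}=o(1).
\end{equation}
Thus $\ell Y\le c_1+o(1)$ on $[t,t']$, and so $t'=t+\ell$.

Let $\Sigma_0$ and $\Sigma_1$ be the squared norms of $P_{\ge1/\ell}\xi(t)$ in $\h$ and in $\h_1$. By \eqref{4-7}, $\ell Y(t)=\ell\Sigma_1+o(1)$. If $\ell\Sigma_1\le c_1/2$, the claim follows from \eqref{4-10}. Suppose that $\ell\Sigma_1>c_1/2$. The frequencies
\[
\mu\ge\max\{1/\ell,\ \Sigma_1/(2\Sigma_0)\}
\]
carry at least half of $\Sigma_1$. For these, \eqref{4-8} gives $\mu\int_Im\ge c\ell\Sigma_1\ge cc_1/2$. By \eqref{4-4}, $\tilde U(t+\ell,t)$ removes a fixed fraction of $\Sigma_1$. Together with \eqref{4-10}, this proves \eqref{4-9}.

\textbf{Step 3.} Fix $0<t_1<t\le t_0/3$. Choose $\ell_1\le t_1$ with $\ell_1Y(t_1)\le c_1$, and define
\[
t_{k+1}=t_k+\ell_k,\qquad\ell_{k+1}=\ell_k/(1-c_2).
\]
Then $t_{k+1}\le3t_k$ and $t_{k+1}-t_1\le\ell_k/c_2$. We may therefore iterate \eqref{4-9} up to the interval $[t_k,t_{k+1}]$ that contains $t$. This gives
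\[
Y(t)\le\frac{2c_1}{\ell_k}\le\frac{2c_1}{c_2(t-t_1)} .
\]
Let $t_1\to0$. The regularity of $m$ now follows from Step 1.
\end{proof}

The integrand in the next lemma is the derivative of the map $(u,u_t)\mapsto\|Lu\|^2u_t$ at $\Psi$ in the direction $\Phi$, paired with $\phi_t$. It has no sign, but its time average is nonnegative.

\begin{lemma}\label{average}
Let $\psi$ and $\phi$ be free waves, and let all frequencies of $\psi$ be at least $\lambda>0$. Then, on every interval $I$,
\[
\int_I\Big(\|L\psi\|^2\|\phi_t\|^2+2(L\psi,L\phi)(\psi_t,\phi_t)\Big)dt\ge-\frac1\lambda\|\Psi\|_\h^2\|\Phi\|_\h^2 .
\]
\end{lemma}
\begin{proof}
Replacing $\phi$ by $P_{\ge\lambda}\phi$ does not increase the integrand, so we may assume $\phi=P_{\ge\lambda}\phi$. Put $\zeta=\psi_t+iL\psi$ and $\omega=\phi_t+iL\phi$. Then $\zeta_t=iL\zeta$ and $\omega_t=iL\omega$. Let a dot denote the complex \emph{bilinear} extension of the $L^2$ product. Four times the integrand equals $\mathcal Q+\Re\mathcal O$, where
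\begin{align*}
\mathcal Q&=\|\zeta\|^2\|\omega\|^2-\tfrac12\Re\big[(\zeta\cdot\zeta)\,\overline{\omega\cdot\omega}\,\big]+2(\Re\,\bar\zeta\cdot\omega)^2-|\zeta\cdot\omega|^2,\\
\mathcal O&=\|\zeta\|^2\,\omega\cdot\omega-\|\omega\|^2\,\zeta\cdot\zeta-\tfrac12(\zeta\cdot\zeta)(\omega\cdot\omega)-(\zeta\cdot\omega)^2 .
\end{align*}
The function $\mathcal O$ is a sum of exponentials $e^{i\sigma t}$ with $\sigma\ge2\lambda$. The moduli of its coefficients add up to at most $4\|\zeta\|^2\|\omega\|^2$. Hence $|\int_I\mathcal O|\le4\lambda^{-1}\|\zeta\|^2\|\omega\|^2$.

It remains to prove $\mathcal Q\ge0$. Multiplying $\zeta$ and $\omega$ by a common phase does not change $\mathcal Q$. We may thus assume that $\zeta=\sigma_1k_1+i\sigma_2k_2$, with $\sigma_1,\sigma_2$ real and $k_1,k_2$ real and orthonormal. Write
\[
\omega=(a_1+ib_1)k_1+(b_2+ia_2)k_2+\omega^\perp .
\]
The contribution of $\omega^\perp$ to $\mathcal Q$ is nonnegative. The rest equals
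\[
\tfrac32\big[(\sigma_1^2+\sigma_2^2)(a_1^2+a_2^2)+4\sigma_1\sigma_2a_1a_2\big]+\tfrac12\big[(\sigma_1^2+\sigma_2^2)(b_1^2+b_2^2)-4\sigma_1\sigma_2b_1b_2\big].
\]
Both brackets are nonnegative.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{unique}(a)]
Let $u^1,u^2$ be weak solutions with data $(0,u_1)$, $u_1\ne0$. Put
\[
w=u^1-u^2,\qquad\bar u=\tfrac12(u^1+u^2),\qquad\varrho=\tfrac12(m_1+m_2),\qquad N(t)=\|W(t)\|_{\h_{-1}} .
\]
Then $\varrho\ge\|L\bar u\|^2$, and
\begin{equation}\label{4-11}
w_{tt}+Aw+\varrho Bw_t=-bB\bar u_t-g,\qquad b=m_1-m_2=2(L\bar u,Lw).
\end{equation}
Here $g=G(u^1)-G(u^2)$, so $\|g\|_{-1}\le CN$ by \eqref{3-1}.

Fix a small $\eps\in(0,\eps_0]$, and let $\ell=\eps t$ and $I=[t,t+\ell]$. We shall prove that
\begin{equation}\label{4-12}
N(t+\ell)^2\le\big(1+C\eps^{5/4}+o(1)\big)N(t)^2 .
\end{equation}
From now on, $C$ and $c$ do not depend on $\eps$ or $t$, and $o(1)$ refers to $t\to0$ with $\eps$ fixed.

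\textbf{Step 1: reduction to the diagonal equation.} By Lemma \ref{smooth}, $\varrho$ is regular on $I$, and on $I$ we have
\[
\|\bar\xi\|_{\h_1}\le Ct^{-1/2},\qquad|b|\le Ct^{-1/2}N .
\]
Lemma \ref{compare} gives $\|U\|_{\mathcal L(\h_{-1})}\le2$ for small $t$. By Duhamel's formula and Gronwall's lemma, $N\le CN(t)$ on $I$. So \eqref{4-12} is clear if $N(t)=0$. Otherwise we divide $w$, $b$ and $g$ by $N(t)$, and assume that $N(t)=1$.

Apply Lemma \ref{comm} to $u^i$, with $s=1$ and weight $1$. The first term on its right side is at most $C\delta$. The second is $o(1)$ by \eqref{4-7}. The third is $o(1)$ because $\|m_iBu_t^i+G(u^i)\|_{-1}^2\le Cm_i/t$. Since $\delta$ is arbitrary, $\int_I\|K\bar u_t\|_{-1}^2=o(1)$, and hence
\[
\int_I|b|\,\|K\bar u_t\|_{-1}=o(1).
\]
Let $\tilde w$ solve
\[
\tilde w_{tt}+A\tilde w+\varrho L\tilde w_t=-bL\bar u_t,\qquad\tilde W(t)=W(t).
\]
Comparing the two Duhamel formulas with the help of Lemma \ref{compare}, we obtain
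\begin{equation}\label{4-13}
\max_I\|W-\tilde W\|_{\h_{-1}}=o(1),\qquad\int_I\|bL\bar u_t\|_{-1}\le C\eps .
\end{equation}

\textbf{Step 2: high frequencies.} Put
\[
\tau=\int_I\varrho,\qquad\mu_*=\frac{\sqrt\eps}\tau,\qquad P=P_{<\mu_*},\qquad Q=I-P,\qquad\nu=\|QW(t)\|_{\h_{-1}} .
\]
Since $\tau/\ell=o(1)$, we have $\mu_*\ell\ge1$ for small $t$. By \eqref{4-4} and \eqref{4-13}, $\|Q\tilde W\|_{\h_{-1}}\le\nu+C\eps$ on $I$, and
\begin{equation}\label{4-14}
\|Q\tilde W(t+\ell)\|_{\h_{-1}}^2\le(1-c\sqrt\eps)\nu^2+C\eps\nu+C\eps^2 .
\end{equation}

\textbf{Step 3: low frequencies.} The energy identity in $\h_{-1}$ reads
\begin{equation}\label{4-15}
\|P\tilde W(t+\ell)\|_{\h_{-1}}^2=1-\nu^2-2(X+Z),
\end{equation}
where
\[
X=\int_I\varrho\|P\tilde w_t\|^2,\qquad Z=\int_Ib\,(\bar u_t,P\tilde w_t).
\]
Note that $X\le C\mu_*\tau=C\sqrt\eps$.

Let $\phi$ be the free wave with data $PW(t)$, so that $\|\Phi\|_\h^2\le\mu_*$. By Duhamel's formula,
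\begin{equation}\label{4-16}
\max_I\|P\tilde W-\Phi\|_{\h_{-1}}\le(\mu_*\tau X)^{1/2}+C\eps\le C\sqrt\eps .
\end{equation}
Let $\psi^0$ be the free wave with data $\bar\xi(t)$, and put $\psi=P_{\ge1/(\eps\ell)}\psi^0$. Applying \eqref{4-1} to each $u^i$, and using \eqref{4-7}, we get
\begin{equation}\label{4-17}
\max_I\|\bar\xi-\Psi^0\|_\h\le C(\tau/t)^{1/2},\qquad\|\Psi^0-\Psi\|_{\h_1}=o(1)\,t^{-1/2}.
\end{equation}
In particular,
\begin{equation}\label{4-18}
\|L\psi\|\le\sqrt\varrho+C(\eps\tau/\ell)^{1/2}\quad\text{on }I .
\end{equation}
By \eqref{4-3}, this implies $\|\Psi\|_\h^2\le C\tau/\ell$.

Define
\[
X_0=\int_I\|L\psi\|^2\|\phi_t\|^2,\qquad Z_0=2\int_I(L\psi,L\phi)(\psi_t,\phi_t).
\]
Both pairings in $Z_0$ are $O(t^{-1/2})$, so $|Z_0|\le C\eps$. Lemma \ref{average} gives
\begin{equation}\label{4-19}
X_0+Z_0\ge-C\,\eps\ell\cdot\frac\tau\ell\cdot\mu_*=-C\eps^{3/2}.
\end{equation}

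We compare $X_0$ with $X$, in the spirit of Haraux \cite{Har}. Use \eqref{4-18} and \eqref{4-2}, and then the first bound in \eqref{4-16}:
\[
X_0^{1/2}\le(1+C\sqrt\eps)\Big(\int_I\varrho\|\phi_t\|^2\Big)^{1/2}\le(1+C\sqrt\eps)X^{1/2}+C\eps^{5/4}.
\]
Since $X\le C\sqrt\eps$, it follows that $X_0\le(1+C\sqrt\eps)X+C\eps^{3/2}$. Combined with \eqref{4-19} and $|Z_0|\le C\eps$, this gives
\[
X+Z_0\ge-C\eps^{3/2}.
\]

Next we compare $Z_0$ with $Z$. By \eqref{4-13}, \eqref{4-16} and Step 2,
\[
\|W-\Phi\|_{\h_{-1}}\le C\sqrt\eps+\nu+o(1)\quad\text{on }I .
\]
Also $(\tau/t)^{1/2}\|\Phi\|_\h\le\eps^{1/4}t^{-1/2}$. Hence \eqref{4-16} and \eqref{4-17} yield
\[
|b-2(L\psi,L\phi)|+|(\bar u_t,P\tilde w_t)-(\psi_t,\phi_t)|\le Ct^{-1/2}\big(\eps^{1/4}+\nu+o(1)\big).
\]
Therefore $|Z-Z_0|\le C\eps^{5/4}+C\eps\nu+o(1)$.

Adding \eqref{4-14} and \eqref{4-15}, and using \eqref{4-13}, we arrive at
\[
N(t+\ell)^2\le1-c\sqrt\eps\,\nu^2+C\eps\nu+C\eps^{5/4}+o(1).
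\]
Since $C\eps\nu-c\sqrt\eps\,\nu^2\le C\eps^{3/2}$, this proves \eqref{4-12}.

\textbf{Step 4: conclusion.} Fix $\eps$ so small that \eqref{4-12} gives
\[
N((1+\eps)t)^2\le(1+\eps)^{1/2}N(t)^2\quad\text{for all small }t .
\]
The function $W$ is bounded in $\h$, Lipschitz in $\h_{-2}$, and zero at $t=0$. Thus
\[
N(t)^2\le\|W(t)\|_\h\|W(t)\|_{\h_{-2}}\le Ct .
\]
For small $t$ and every $k$, we conclude that
\[
N(t)^2\le(1+\eps)^{k/2}N((1+\eps)^{-k}t)^2\le Ct(1+\eps)^{-k/2}.
\]
Hence $N(t)=0$ for small $t$.
\end{proof}

\begin{remark}\rm
We have not settled uniqueness for $-\|\Delta u\|^{2q}\Delta u_t$ when $q\ne1$. For $q>1$, the analogue of Lemma \ref{average} is false. Indeed, in an eigenspace of dimension two, take $L\psi=(\cos\mu t,\sin\mu t)$ and $L\phi=(\cos\mu t,-\sin\mu t)$. The corresponding integrand is $1-2q\cos^22\mu t$, whose mean is $1-q$. The results of Sections 5 and 6 hold for all weak solutions and do not need uniqueness.
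\end{remark}

\section{Global attractor in $\h$}

For $\mathcal B\subset\h$, let $S(t)\mathcal B$ be the set of values at time $t$ of all weak solutions that start in $\mathcal B$. By Theorem \ref{exist}, the weak solutions form a generalized semiflow in the sense of Ball \cite{Ball97}.

\begin{Def}
A global attractor is a compact set $\mathcal A\subset\h$ such that $S(t)\mathcal A=\mathcal A$ for all $t\ge0$, and $\operatorname{dist}_\h(S(t)\mathcal B,\mathcal A)\to0$ as $t\to\infty$ for every bounded $\mathcal B\subset\h$.
\end{Def}

By \cite[Theorem 3.3]{Ball97}, a global attractor exists under two conditions. The first is that there is a bounded absorbing set. The second is that $\xi_k(t_k)$ has a convergent subsequence whenever the $\xi_k$ are solutions with bounded initial data and $t_k\to\infty$.

Let $\N=\{(u,0):Au+G(u)=0\}$ be the set of equilibria. It is bounded in $\h$ by \eqref{3-2}. Hence it is bounded in $\h_2$ and compact in $\h$.

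\begin{thm}\label{attractor}
Let $q>0$ and $0\le r\le2$.

(i) Suppose that $m(\xi)\ge c\|u\|_r^{2q}$ and $q(2-r)\le\theta$. Then \eqref{eq} has a global attractor $\mathcal A$. Every solution approaches $\N$ as $t\to\infty$, and every complete trajectory in $\mathcal A$ approaches $\N$ as $t\to-\infty$.

(ii) Suppose that $m(\xi)\le C\|u\|_r^{2q}$, $q(2-r)>\theta$ and $(n-4)p<4$. Then
\[
\sup\big\{\|\xi(T)\|_\h:\ \|\xi(0)\|_\h\le R\big\}\ge R\qquad\text{for all }R,T>0 .
\]
In particular, there is no bounded absorbing set and no global attractor.
\end{thm}

The key to (i) is an observability inequality. It recovers the whole energy from a dissipation that vanishes whenever $u$ or $u_t$ does.

\begin{lemma}\label{obs}
Assume the hypotheses of Theorem \ref{attractor}(i). Let $A_*$ be a positive definite self-adjoint operator in $L^2$ with form domain $V_2$, and let $Q$ be a spectral projection of $A_*$. If $\|\xi(0)\|_\h\le R$, then for $t\ge0$,
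\[
\int_t^{t+1}\|Q\xi\|_\h^2\le C_R\,\D(t,t+1)^{\frac1{q+1}}+C\int_t^{t+1}\|Q(A_*u-Au-G(u))\|_{-2}^2 .
\]
The constants do not depend on $Q$.
\end{lemma}
\begin{proof}
Let $\alpha=q/(q+1)$, and let $\omega_j^2$ be the eigenvalues of $A_*$. For $\omega\ge\omega_1$ and $y\in H^2(t,t+1)$, we claim that
\begin{equation}\label{5-1}
\int_t^{t+1}(\omega^2y^2+y'^2)\le C\int_t^{t+1}|\omega y|^{2\alpha}|y'|^{2-2\alpha}+\frac C{\omega^2}\int_t^{t+1}|y''+\omega^2y|^2 .
\end{equation}
Rescale time, and cover the resulting interval by subintervals of length $\min(\omega_1,1)$ that overlap at most twice. This reduces the claim to $\omega=1$ on a fixed interval. If it failed there, normalized counterexamples would be bounded in $H^2$. A subsequence would converge in $C^1$ to a nonzero solution of $y''+y=0$ with $yy'\equiv0$, which is impossible.

Apply \eqref{5-1} to the coordinates $y_j$ of $u$ in the eigenbasis of $A_*$. By interpolation, $A_*$ and $A$ define equivalent norms on $V_s$ for $|s|\le2$. We have
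\[
|\omega_jy_j|^{2\alpha}|y_j'|^{2-2\alpha}=\omega_j^{\frac{q(2-r)-\theta}{q+1}}(\omega_j^ry_j^2)^\alpha(\omega_j^\theta y_j'^2)^{1-\alpha},
\]
and the first factor is bounded. By H\"older's inequality, the sum over $j$ is at most $C(\|u\|_r^{2q}\|u_t\|_\theta^2)^{1/(q+1)}$. Its time integral is therefore at most $C\D^{1/(q+1)}$, where $\D=\D(t,t+1)$.

For the last term of \eqref{5-1}, use the equation and the bound
\[
\int_t^{t+1}\|m(\xi)B^\theta u_t\|_{-2}^2\le C_R\D\le C_R'\D^{1/(q+1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{small}
Assume the hypotheses of Theorem \ref{attractor}(i). For all $R,\eps>0$ there is $\delta>0$ such that $\|\xi(0)\|_\h\le R$ and $\D(0,1)\le\delta$ imply $\operatorname{dist}_\h(\xi(1),\N)\le\eps$.
\end{lemma}
\begin{proof}
Let $\xi_k$ be solutions with bounded data whose dissipation on $[0,1]$ tends to zero. Along a subsequence they converge in $C([0,1];\h_{-1})$. Lemma \ref{obs}, with $A_*=A$ and $Q=P_{\ge\lambda}$, gives
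\[
\limsup_k\int_0^1\|P_{\ge\lambda}\xi_k\|_\h^2\le C\lambda^{-2}.
\]
So they converge in $L^2(0,1;\h)$. A further subsequence converges in $\h$ at some time $t_*<1$. By Theorem \ref{exist}, it may be assumed to converge in $C([t_*,1];\h)$ to a weak solution $\xi$ of constant energy.

At almost every time, $u=0$ or $u_t=0$. Hence $\|u\|$ is constant, and either $u\equiv0$ or $u_t\equiv0$. In both cases $\xi(1)\in\N$. The lemma follows by contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attractor}]
\textbf{(i)} Among any $k$ consecutive unit intervals, one has dissipation at most $C_R/k$. By Lemma \ref{small}, there is $T=T(R,\eps)$ with the following property. Every solution with $\|\xi(0)\|_\h\le R$ visits the closed $\eps$-neighbourhood of $\N$ during each time interval of length $T$. Taking $\eps=1$ and using the monotonicity of $E$, we find that a fixed sublevel set of $E$ is absorbing. This set is bounded by \eqref{3-2}.

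Now let $\|\xi_k(0)\|_\h\le R$, $t_k\to\infty$ and $\eps>0$. Choose $s_k\in[t_k-T,t_k]$ with $\operatorname{dist}_\h(\xi_k(s_k),\N)\le\eps$. Pass to a subsequence such that $t_k-s_k$ converges, the nearest points of $\N$ converge, and $\xi_k(s_k)\rightharpoonup\xi_*$. Then
\[
\limsup_k\|\xi_k(s_k)-\xi_*\|_\h\le2\eps .
\]
Apply \eqref{3-5} to $\xi_k(s_k+\cdot)$. It gives a further subsequence and a point $\xi^*$ with $\limsup_k\|\xi_k(t_k)-\xi^*\|_\h\le2\eps$. A diagonal argument produces a Cauchy subsequence of $\xi_k(t_k)$. Thus $\mathcal A$ exists.

The remaining assertions follow from Lemma \ref{small}, because $\D(t,t+1)\to0$ along the trajectories in question.

\textbf{(ii)} Take a solution with data $(0,Re_k)$, and put $\mu=\mu_k$. All estimates below are uniform on $[0,T]$ as $k\to\infty$. The solutions are bounded in $\h$. Let $z=\|\xi\|_{\h_{-2}}$, so that $z(0)=R/\mu$. By interpolation, \eqref{2-2} and \eqref{3-1},
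\[
m\le Cz^{q(2-r)},\qquad\|B^\theta u_t\|_{-2}\le Cz^{1-\theta},\qquad\|G(u)\|_{-2}\le Cz .
\]
Since $q(2-r)>\theta$, Duhamel's formula in $\h_{-2}$ gives $z(t)\le R/\mu+C\int_0^tz$. Therefore
\[
\|u\|\le C/\mu,\qquad m=o(\mu^{-\theta}).
\]
It follows that $m\,(B^\theta u_t,e_k)=o(1)$ and $\|\nabla u\|=o(1)$. Also $\|f(u)\|=o(1)$, because $V_2$ embeds compactly in $L^{2p+2}$.

Let $y=(u,e_k)$, so that $\mu|y|\le C$. Lemma \ref{quasi} gives $\|Ke_k\|=o(\mu)$, and hence $(Bu,e_k)=\mu y+o(1)$. Thus
\[
y''+(\mu^2+M(0)\mu)y=o(1),\qquad y(0)=0,\quad y'(0)=R .
\]
We conclude that $\|\xi(T)\|_\h^2\ge\mu^2y(T)^2+y'(T)^2=R^2+o(1)$.
\end{proof}

\section{The exact rate of decay}

We now assume that the rest state is stable, in the sense that for some $\beta<1$,
\begin{equation}\label{6-1}
(G(u),u)\ge-\beta\|u\|_2^2\qquad\text{for all }u\in V_2 .
\end{equation}
This holds if $M\ge0$ and $f(s)s\ge-\beta\mu_1^2s^2$ with $0\le\beta<1$. Then $\N=\{0\}$, and $E\simeq\|\xi\|_\h^2$ on bounded sets. By \eqref{3-3}, the operator $A_0=A+G_0$ is positive definite, with form domain $V_2$. Let $\mathcal E_R(t)$ be the supremum of $E(\xi(t))$ over all weak solutions with $\|\xi(0)\|_\h\le R$.

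\begin{thm}\label{decay}
Assume \eqref{6-1}, and let $R>0$.

(i) Under the hypotheses of Theorem \ref{attractor}(i), $\mathcal E_R(t)\le C_R(1+t)^{-1/q}$.

(ii) Suppose that $m(\xi)\le C\|\xi\|_\h^{2q}$ and $\|G(u)-G_0u\|\le C\|u\|_2^{2q+1}$ near the origin. Then $\mathcal E_R(t)\ge c_R(1+t)^{-1/q}$.

In particular, for \eqref{1-5} with $M\ge0$ and either value of $\theta$,
\[
\frac{c_R}{1+t}\le\mathcal E_R(t)\le\frac{C_R}{1+t},\qquad t\ge0 .
\]
\end{thm}
\begin{proof}
\textbf{(i)} A complete trajectory in $\mathcal A$ tends to $0$ as $t\to-\infty$, so its energy vanishes identically. Thus $\mathcal A=\{0\}$, and $\mathcal E_R(t)\to0$.

Apply Lemma \ref{obs} with $A_*=A_0$ and $Q=I$. By \eqref{3-3}, its last term can be absorbed on the left for $t\ge T_R$. Writing $E_k=E(\xi(T_R+k))$, we obtain an inequality of Nakao's type \cite{Nak}:
\[
cE_{k+1}^{q+1}\le E_k-E_{k+1}.
\]
The $E_k$ are bounded, so $E_{k+1}^{-q}\ge E_k^{-q}+c'$ as long as $E_{k+1}>0$. This proves (i).

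\textbf{(ii)} Let $\psi$ be a nonzero solution of $\psi_{tt}+A_0\psi=0$ with values in the first eigenspace of $A_0$. Let $u$ be a weak solution with data $a\Psi(0)$, where $a>0$ is small. Then $\|\xi\|_\h\le Ca$ for all times. The difference $w=u-a\psi$ satisfies
\[
w_{tt}+A_0w+mB^\theta w_t=-amB^\theta\psi_t+G_0u-G(u).
\]
The right side is $O(a^{2q+1})$ in $L^2$, so $\|W(t)\|_\h\le Ca^{2q+1}t$. Hence $\|\xi(t)\|_\h\ge ca$ as long as $a^{2q}t$ is small. Taking $a=c_R(1+t)^{-1/(2q)}$ with $c_R$ small proves (ii).

For \eqref{1-5} we have $q=1$, $r=2$ and $\|G(u)-G_0u\|\le C\|u\|_2^3$ near the origin, so both parts apply.
\end{proof}

\begin{remark}\rm
Let $\theta=0$. In the proofs of Theorems \ref{exist}, \ref{unique}(d), \ref{attractor}(i) and \ref{decay}, we used only that $L$ is positive and self-adjoint with compact inverse, and that $G$ is a gradient satisfying \eqref{3-1}--\eqref{3-3}. These proofs therefore apply to the Dirichlet problem for
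\[
u_{tt}-\Delta u+\|\nabla u\|^2u_t+f(u)=0 .
\]
Here $f$ is as in Assumption \ref{ass}, with $(n-2)p\le2$ and with $\mu_1^2$ the first eigenvalue of $-\Delta$. This equation has a global attractor in $H_0^1\times L^2$. For $f=0$, its energy decays at the exact uniform rate $1/t$ on bounded sets of that space, which improves the rate $t^{-1/2}$ for regular solutions quoted in the introduction.
\end{remark}

\end{document}
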